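\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[From Casorati determinants to kernel identities]
{From Casorati determinants to kernel identities for deformed
Macdonald--Ruijsenaars and Noumi--Sano operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Halln\"as, Langmann, Noumi and Rosengren derived kernel identities for the
deformed Macdonald--Ruijsenaars (MR) and Noumi--Sano (NS) operators from
Kajihara's transformation of multiple basic hypergeometric series. We prove
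these identities from scratch, for arbitrary numbers of variables and with no
balancing condition. Each side is a Casorati determinant of one-variable series,
and a shift of the summation index shows that the quotient of the two sides is
unchanged when the generating variable is multiplied by $q$. The argument, which
includes a short proof of Kajihara's formula, needs only the Vandermonde
determinant and the sum of a finite geometric progression.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Heine's $q$-analogue \cite{Hei47} of the Euler transformation relates the series
$$
f(u)={}_2\phi_1(a,b;c;q,u),\qquad \wt f(u)={}_2\phi_1(c/a,c/b;c;q,abu/c)
$$
by $(u;q)_\infty f(u)=(abu/c;q)_\infty\wt f(u)$. Dividing this formula by its
image under $u\to qu$ removes the infinite products and leaves the equivalent
bilinear relation
\begin{equation}
\label{HeineBil}
(1-u)f(u)\wt f(qu)=(1-abu/c)f(qu)\wt f(u).
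\end{equation}

Kajihara \cite{Kaj04} extended Heine's formula to a transformation between a
$K$-fold and an $L$-fold series. Halln\"as, Langmann, Noumi and Rosengren
\cite{HLNR22a} found that a special case of this transformation governs the
deformed Macdonald--Ruijsenaars (MR) operators of \cite{SV09,FS14} and a
companion family, which deforms the Noumi--Sano (NS) operators of \cite{NS21}.
Their main theorem says that the generating series of either family, in
$n+m$ and in $N+M$ variables, act identically on an explicit product
$\Phi_{n,m;N,M}$. They deduce from it that the operators commute and have the
super-Macdonald polynomials as joint eigenfunctions. The first order case goes
back to \cite{AHL14}, and a recent application is given in \cite{FN26}.

The difficulty of this theorem lies in Kajihara's formula, which is quoted in
\cite{HLNR22a}. Kajihara's own proof draws on the theory of Macdonald
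polynomials. Kajihara and Noumi \cite{KN03} obtain the balanced case in three
stages: they extract an identity for sums over subsets from the Cauchy
determinant, specialise its variables to strings in geometric progression, and
continue in the parameters from the terminating cases so obtained. The elliptic
kernel identities in \cite{HLNR22b}, which require a balancing condition, start
from the same subset identity. Rosengren \cite{Ros06} proves the balanced case by
induction on the dimension, beginning with a multiple Jackson summation. Other
proofs use residues of multidimensional integrals \cite{HYY17,Yos24} or
wall-crossing in $K$-theory \cite{OS24}.

In this paper, we show that the multiple analogue of \eqref{HeineBil} can be
verified directly. The $K$-fold series is a Casorati determinant of $K$
one-variable series. Expanding it along one column gives a linear functional
that annihilates $s,\ldots,s^{K-1}$, and the $L$-fold series likewise gives a
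functional that annihilates $r,\ldots,r^{L-1}$. We apply both to a difference
quotient in $s$ and $r$. Only two monomials survive, and they are the two sides
of the bilinear relation. This treats all dimensions and parameters at once. It
requires no auxiliary summation theorem, principal specialisation, continuation
from terminating cases, induction on the dimension or residue calculus.

Several of the ideas involved have appeared before. Rains and Spiridonov
\cite{RS09} proved a transformation between elliptic integrals of different
dimensions by writing them as determinants of univariate integrals and comparing
difference equations. Etingof and Kazhdan \cite{EK21} identified Casorati
determinants of the kind used below with Fredholm determinants. Bilinear
relations between solutions of the $q$-hypergeometric equation and of its dual
were studied by Beukers and Jouhet \cite{BJ15}, and our difference quotient is a
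B\'ezoutian playing the role of Lagrange's bilinear concomitant. None of these
results is used here. The identities that we prove are known, and the passage
from the series to the operators follows \cite{HLNR22a}. What is new, to the best
of our knowledge, is the proof of Proposition \ref{Prop:Kaj}. We do not treat the
elliptic case.

In Section \ref{Sec:kIds}, we prove the transformation formula, define the
operators and deduce the kernel identities. An elementary comparison of
coefficients, stated as Lemma \ref{Lemma:coeff}, is written out in Appendix
\ref{App:coeff}.

\subsection*{Notation}
Throughout, $0<|q|<1$, $\N=\{0,1,2,\ldots\}$ and
$(a;q)_k=\prod_{p=0}^{k-1}(1-aq^p)$ for $k\in\N\cup\{\infty\}$. For
$X=(X_1,\ldots,X_K)$ and $\gamma\in\N^K$, we put $|\gamma|=\sum_i\gamma_i$,
$q^\gamma X=(q^{\gamma_1}X_1,\ldots,q^{\gamma_K}X_K)$ and
\begin{equation}
\label{Vand}
\Delta(X)=\prod_{1\leq i<j\leq K}(X_i-X_j)=\det\big(X_i^{K-j}\big)_{i,j=1}^K.
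\end{equation}
A subset $I\subseteq\{1,\ldots,m\}$ also stands for its indicator vector in
$\{0,1\}^m$. Series in $u$ are treated as formal power series; for convergence,
see Remark \ref{Rem:conv}.

\section{Kernel identities}
\label{Sec:kIds}
The substance of the proof is in Subsection \ref{SubSec:Kaj}. Subsection
\ref{SubSec:defOps} introduces the operators, and Subsection
\ref{SubSec:kerIds} contains the main theorem.

\subsection{The transformation formula}
\label{SubSec:Kaj}
Let $K,L\in\N$, $X,a\in(\C^*)^K$ and $Y,b\in(\C^*)^L$. We assume that $q^\Z$
contains none of the ratios $X_i/X_j$, $Y_i/Y_j$ with $i\neq j$ and none of the
products $X_iY_l$. Put $\alpha=a_1\cdots a_K$, $\beta=b_1\cdots b_L$ and
\begin{align}
\label{Cgamma}
C_\gamma(X;a)&=\frac{\Delta(q^\gamma X)}{\Delta(X)}\prod_{i,j=1}^K
\frac{(a_jX_i/X_j;q)_{\gamma_i}}{a_j^{\gamma_i}\,(qX_i/X_j;q)_{\gamma_i}},\\
\label{S}
S(u)&=\sum_{\gamma\in\N^K}u^{|\gamma|}C_\gamma(X;a)\prod_{i=1}^K\prod_{l=1}^L
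\frac{(X_iY_l/b_l;q)_{\gamma_i}}{(X_iY_l;q)_{\gamma_i}},
\end{align}
so that $S(u)=1$ if $K=0$. A tilde will always indicate the interchange
$(K,X,a)\leftrightarrow(L,Y,b)$. In this notation, Kajihara's formula
\cite{Kaj04} reads as follows.

\begin{proposition}
\label{Prop:Kaj}
We have $(u/\alpha;q)_\infty\,S(u)=(u/\beta;q)_\infty\,\wt S(u)$.
\end{proposition}

\begin{proof}
We shall prove that
\begin{equation}
\label{bil}
(1-u/\alpha)\,S(u)\wt S(qu)=(1-u/\beta)\,S(qu)\wt S(u).
\end{equation}
This says that the quotient of the two sides in the proposition is invariant
under $u\to qu$. Being a power series with constant term $1$, the quotient must
then equal $1$. The case $K=L=0$ is trivial, so by symmetry we may assume
$K\geq 1$.

With $A=\prod_j(-X_j)$ and $\wt A=\prod_l(-Y_l)$, consider the Laurent
polynomials
\begin{equation}
\label{PQ}
\begin{split}
P(s)&=\prod_{j=1}^K(s-X_j)\prod_{l=1}^L\Big(\frac qs-Y_l\Big)
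=\wt A\,s^K+\cdots+A\,q^Ls^{-L},\\
Q(s)&=\prod_{j=1}^K\Big(s-\frac{X_j}{a_j}\Big)
\prod_{l=1}^L\Big(\frac 1s-\frac{Y_l}{b_l}\Big)
=\frac{\wt A}{\beta}\,s^K+\cdots+\frac{A}{\alpha}\,s^{-L}.
\end{split}
\end{equation}
They satisfy $\wt P(r)=P(q/r)$ and $\wt Q(r)=Q(1/r)$, and
\begin{equation}
\label{ratio}
\frac{Q(s)}{P(qs)}=\prod_{j=1}^K\frac{1-a_js/X_j}{a_j(1-qs/X_j)}\cdot
\prod_{l=1}^L\frac{1-sY_l/b_l}{1-sY_l}.
\end{equation}
For a function $g(s)$ defined at the points $q^kX_i$ ($k\in\N$), set
\begin{align*}
\Lambda_i(g)&=\sum_{k=0}^\infty u^kg(q^kX_i)
\prod_{p=0}^{k-1}\frac{Q(q^pX_i)}{P(q^{p+1}X_i)}\qquad(i=1,\ldots,K),\\
\Lambda(g)&=\frac{1}{\Delta(X)}
\det\big(\Lambda_i(s^{K-1}),\ldots,\Lambda_i(s),\Lambda_i(g)\big)_{i=1}^K.
\end{align*}

The functional $\Lambda$ has two properties that we need. First,
\begin{equation}
\label{shift}
\Lambda\big(P(s)g(s)\big)=u\,\Lambda\big(Q(s)g(qs)\big).
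\end{equation}
Indeed, since $P(X_i)=0$, the $k=0$ term of $\Lambda_i(Pg)$ vanishes, and the
shift $k\to k+1$ gives \eqref{shift} for each $\Lambda_i$. It then holds for
$\Lambda$, which is a linear combination of the $\Lambda_i$ with coefficients
independent of $g$. Second,
\begin{equation}
\label{moments}
\Lambda(1)=S(u),\qquad \Lambda(s^d)=0\quad(0<d<K),\qquad \Lambda(s^K)=-A\,S(qu).
\end{equation}
For $g=1$, expand the determinant by linearity in each row; by \eqref{Vand} and
\eqref{ratio}, the result is \eqref{S}. For $g=s^d$ with $0<d<K$, two columns
coincide. For $g=s^K$, move the last column to the front; the same expansion then
has the extra factor $(-1)^{K-1}\prod_i q^{\gamma_i}X_i=-Aq^{|\gamma|}$ in each
term.

If $L=0$, then $\wt S=\wt A=\beta=1$, and \eqref{shift} with $g=1$ reads
$S(u)-S(qu)=u\big(S(u)/\alpha-S(qu)\big)$, which is \eqref{bil}.

Now let $L\geq 1$. Write $\langle G\rangle$ for the result of applying $\Lambda$
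in $s$ and $\wt\Lambda$ in $r$ to a function $G(s,r)$. The order is immaterial,
since each coefficient in $u$ is a finite sum. The function $1/(1-q/(sr))$ is
finite at all points involved, because $X_iY_l\notin q^\Z$. Apply \eqref{shift}
to it in the variable $s$, apply the analogue of \eqref{shift} for $\wt\Lambda$
to it in the variable $r$, and subtract. This gives
\begin{equation}
\label{key}
\left\langle\frac{P(s)-P(q/r)}{1-q/(sr)}\right\rangle
=u\left\langle\frac{Q(s)-Q(1/r)}{1-1/(sr)}\right\rangle.
\end{equation}
With $v=q/r$ on the left and $v=1/r$ on the right, the two quotients are linear
combinations of the geometric sums
\begin{align*}
\frac{s^d-v^d}{1-v/s}&=s^d+s^{d-1}v+\cdots+sv^{d-1}&&(1\leq d\leq K),\\
\frac{s^{-d}-v^{-d}}{1-v/s}&=-\big(v^{-d}+v^{1-d}s^{-1}+\cdots+v^{-1}s^{1-d}\big)
&&(1\leq d\leq L).
\end{align*}
In the first line, the exponents of $s$ lie between $1$ and $d$, and in the
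second line, so do the exponents of $r$. By \eqref{moments} and its analogue for
$\wt\Lambda$, every term is therefore annihilated, except $s^K$ and $-v^{-L}$.
Reading off their coefficients from \eqref{PQ}, we see that \eqref{key} is
$$
\wt A\,\langle s^K\rangle-A\,\langle r^L\rangle
=u\Big(\frac{\wt A}{\beta}\,\langle s^K\rangle
-\frac{A}{\alpha}\,\langle r^L\rangle\Big).
$$
Since $\langle s^K\rangle=-A\,S(qu)\wt S(u)$ and
$\langle r^L\rangle=-\wt A\,S(u)\wt S(qu)$, division by $A\wt A$ yields
\eqref{bil}.
\end{proof}

\subsection{The deformed operators}
\label{SubSec:defOps}
Let $|t|>1$, $n,m\in\N$, $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_m)$. For
$\mu\in\N^n$ and $I\subseteq\{1,\ldots,m\}$, the operator
$T_{q,x}^\mu T_{t,y}^{-I}$ performs the substitution
$(x,y)\to(q^\mu x,t^{-I}y)$. As in \cite{HLNR22a}, the deformed NS operators are
the coefficients in $u$ of
\begin{equation}
\label{Hnm}
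H_{n,m}(x,y;u)=\sum_{\mu\in\N^n}\sum_{I\subseteq\{1,\ldots,m\}}
(t^{1-n}q^mu)^{|\mu|}(-tu)^{|I|}q^{\binom{|I|}{2}}
B_{\mu,I}(x,y)\,T_{q,x}^{\mu}T_{t,y}^{-I},
\end{equation}
where
\begin{equation}
\label{BmuI}
\begin{split}
B_{\mu,I}(x,y)&=\frac{\Delta(q^{\mu}x)}{\Delta(x)}
\prod_{i,j=1}^n\frac{(tx_i/x_j;q)_{\mu_i}}{(qx_i/x_j;q)_{\mu_i}}\cdot
\prod_{i\in I,\,j\notin I}\frac{y_i-qy_j}{y_i-y_j}\\
&\quad\cdot\prod_{i=1}^n\Bigg(\prod_{j\in I}
\frac{1-x_i/(ty_j)}{1-q^{\mu_i}x_i/y_j}\cdot
\prod_{j\notin I}\frac{1-x_i/(qy_j)}{1-q^{\mu_i-1}x_i/y_j}\Bigg).
\end{split}
\end{equation}
Displaying the parameters, the generating series of the deformed MR operators is
$D_{n,m}(x,y;u;q,t)=H_{m,n}(y,x;qu;t^{-1},q^{-1})$. The normalised series are
\begin{align*}
\cH_{n,m}(x,y;u)&=\frac{(t^{1-n}q^mu;q)_\infty}{(tu;q)_\infty}H_{n,m}(x,y;u),\\
\cD_{n,m}(x,y;u)&=\frac{(q^mt^{-n}u;t^{-1})_\infty}{(u;t^{-1})_\infty}
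D_{n,m}(x,y;u),
\end{align*}
so that
\begin{equation}
\label{DH}
\cD_{n,m}(x,y;u;q,t)=\cH_{m,n}(y,x;qu;t^{-1},q^{-1}).
\end{equation}

The coefficients in \eqref{Hnm} are instances of \eqref{Cgamma}, as was observed
in \cite{HLNR22a}.

\begin{lemma}
\label{Lemma:coeff}
Let $X=(x,y)$, and let $a$ consist of $n$ entries $t$ followed by $m$ entries
$q^{-1}$. Then $C_\gamma(X;a)=0$ unless $\gamma=(\mu,I)\in\N^n\times\{0,1\}^m$,
and
$$
C_{(\mu,I)}(X;a)=(t^{-n}q^m)^{|\mu|}(-1)^{|I|}q^{\binom{|I|}{2}}B_{\mu,I}(x,y).
$$
\end{lemma}

\begin{proof}
See Appendix \ref{App:coeff}, where the factors are matched one at a time.
\end{proof}

\subsection{The main theorem}
\label{SubSec:kerIds}
With $N,M\in\N$ and further variables $z=(z_1,\ldots,z_N)$ and
$w=(w_1,\ldots,w_M)$, the kernel function is
\begin{equation}
\label{Phi}
\begin{split}
\Phi_{n,m;N,M}(x,y;z,w)&=\prod_{i=1}^n\prod_{j=1}^N
\frac{(x_iz_j;q)_\infty}{(t^{-1}x_iz_j;q)_\infty}\cdot
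\prod_{i=1}^m\prod_{j=1}^M
\frac{(y_iw_j;t^{-1})_\infty}{(qy_iw_j;t^{-1})_\infty}\\
&\quad\cdot\prod_{i=1}^n\prod_{j=1}^M(1-x_iw_j)\cdot
\prod_{i=1}^m\prod_{j=1}^N(1-y_iz_j).
\end{split}
\end{equation}
We can now prove Theorem 2.1 of \cite{HLNR22a}.

\begin{theorem}
\label{Thm:kerIds}
Let $0<|q|<1$, $|t|>1$ and $n,m,N,M\in\N$. Then
$\Phi=\Phi_{n,m;N,M}(x,y;z,w)$ satisfies
\begin{align}
\label{HId}
\cH_{n,m}(x,y;u)\Phi&=\cH_{N,M}(z,w;u)\Phi,\\
\label{DId}
\cD_{n,m}(x,y;u)\Phi&=\cD_{N,M}(z,w;u)\Phi.
\end{align}
\end{theorem}

\begin{proof}
The coefficients in $u$ are meromorphic functions, so we may take the variables
to be generic. Choose $X$ and $a$ as in Lemma \ref{Lemma:coeff}, let $Y=(z,w)$,
and let $b$ consist of $N$ entries $t$ followed by $M$ entries $q^{-1}$. From
\eqref{Phi}, we read off
\begin{equation}
\label{PhiShift}
T_{q,x_i}\Phi=\rho(x_i)\Phi,\qquad T_{t,y_j}^{-1}\Phi=\rho(y_j)\Phi,\qquad
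\rho(s):=\prod_{l=1}^{N+M}\frac{1-sY_l/b_l}{1-sY_l}.
\end{equation}
Hence $T_{q,x}^\mu T_{t,y}^{-I}$ multiplies $\Phi$ by the double product in
\eqref{S} with $\gamma=(\mu,I)$, and Lemma \ref{Lemma:coeff} gives
$H_{n,m}(x,y;u)\Phi=S(tu)\Phi$. Now $\alpha=t^nq^{-m}$, $\beta=t^Nq^{-M}$, and
$\Phi$ is invariant under $(n,m,x,y)\leftrightarrow(N,M,z,w)$. The two sides of
\eqref{HId} are therefore
$$
\frac{(tu/\alpha;q)_\infty}{(tu;q)_\infty}\,S(tu)\,\Phi\qquad\text{and}\qquad
\frac{(tu/\beta;q)_\infty}{(tu;q)_\infty}\,\wt S(tu)\,\Phi,
$$
which agree by Proposition \ref{Prop:Kaj}.

The interchange $(q,n,N,x,z)\leftrightarrow(t^{-1},m,M,y,w)$ preserves both
$\Phi$ and the conditions on $q$ and $t$. By \eqref{DH}, this interchange,
followed by $u\to qu$, turns \eqref{HId} into \eqref{DId}.
\end{proof}

\begin{remark}
\label{Rem:conv}
The quotient \eqref{ratio} tends to $1/\alpha$ as $s\to0$, so $S(u)$ converges
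absolutely for $|u|<|\alpha|$. Thus, for generic values of the variables,
\eqref{HId} and \eqref{DId} also hold between functions analytic near $u=0$, and
hence between their continuations.
\end{remark}

\begin{remark}
The proof of \eqref{HId} uses nothing about $\Phi$ beyond \eqref{PhiShift} and
the symmetry in its two groups of variables. Both properties persist for
$0<|t|<1$ if the second double product in \eqref{Phi} is replaced by
$\prod_{i,j}(qty_iw_j;t)_\infty/(ty_iw_j;t)_\infty$. We thereby also obtain the
variant in \cite[Remark 2.2]{HLNR22a}, with the kernel function as corrected in
\cite{FN26}.
\end{remark}

\appendix

\section{Proof of Lemma \ref{Lemma:coeff}}
\label{App:coeff}
We write \eqref{Cgamma} as a product over single indices and pairs of indices:
$$
C_\gamma=\prod_i f_{ii}\cdot\prod_{i<j}
\frac{q^{\gamma_i}X_i-q^{\gamma_j}X_j}{X_i-X_j}f_{ij}f_{ji},\qquad
f_{ij}=\frac{(a_jX_i/X_j;q)_{\gamma_i}}{a_j^{\gamma_i}(qX_i/X_j;q)_{\gamma_i}}.
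$$

A single variable $y_j$ contributes $q^k(q^{-1};q)_k/(q;q)_k$ with
$k=\gamma_{n+j}$. This equals $1$ for $k=0$, $-1$ for $k=1$ and $0$ for
$k\geq2$, which accounts for the restriction to $\gamma=(\mu,I)$ and the sign
$(-1)^{|I|}$.

The factors involving only $x$-variables give $t^{-n|\mu|}$ times the factors of
\eqref{BmuI} that are free of $y$.

For a pair $y_i,y_j$, the factor $f_{n+i,n+j}$ equals $1$ if $i\notin I$ and
$(y_i-qy_j)/(qy_i-y_j)$ if $i\in I$. The pair thus contributes $1$ if neither
index is in $I$, $(y_i-qy_j)/(y_i-y_j)$ if only $i$ is, and $q$ if both are.
This gives $q^{\binom{|I|}{2}}$ times the product over $i\in I$, $j\notin I$ in
\eqref{BmuI}.

For a pair $x_i,y_j$, put $v=x_i/y_j$ and $k=\mu_i$. Then
$$
f_{i,n+j}=q^k\frac{(v/q;q)_k}{(qv;q)_k}
=q^k\frac{(1-v/q)(1-v)}{(1-q^{k-1}v)(1-q^kv)},
$$
while the other two factors of the pair multiply to
$$
\frac{1-q^kv}{1-v}\quad(j\notin I),\qquad
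\frac{q(1-q^{k-1}v)}{1-v}\cdot\frac{1-v/t}{q(1-v/q)}\quad(j\in I).
$$
The pair therefore contributes $q^k(1-v/q)/(1-q^{k-1}v)$ if $j\notin I$ and
$q^k(1-v/t)/(1-q^kv)$ if $j\in I$. Together, these pairs give $q^{m|\mu|}$ times
the second line of \eqref{BmuI}, and the lemma is proved. \qed

\end{document}
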